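# Stability of attractive two-dimensional Bose–Einstein condensates under harmonic and lattice confinement: from the linear limit to collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an attractive two-dimensional condensate in a harmonic trap of strength $\Omega$ combined with a square optical lattice of depth $V_0$. We construct the nonlinear states that continue four of the lowest linear modes, and we determine their linear stability with no upper limit on the nonlinearity. In a deep lattice, the quadrupole is stable along its entire branch, for every atom number below four times the Townes number. The diagonal dipole is unstable below an asymptotically sharp threshold and stable above it, up to collapse. The axial dipole is always unstable, and the symmetric ground state loses stability by symmetry breaking. For every $V_0>\Omega^2/4$, the quadrupole and the diagonal dipole are stable once the nonlinearity is strong enough. All results are proved for the full Gross–Pitaevskii equation.

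## 1. Introduction

An optical lattice superimposed on a harmonic trap is a standard way to shape a Bose–Einstein condensate. For attractive atoms in two dimensions, the Gross–Pitaevskii (GP) equation is mass-critical, and the Townes number $N_c$ is the collapse threshold for a single density peak. An excited state can distribute more atoms among several wells. Such a state is a saddle of the energy, however, so no minimum principle guarantees its stability.

Law, Kevrekidis, Anderson, Carretero-González and Frantzeskakis [1] continued the lowest linear modes of this system numerically, over a bounded range of lattice depths and chemical potentials. They found windows in which the lattice stabilizes the dipole $|1,0\rangle+|0,1\rangle$ and the quadrupole $|1,1\rangle$. Wang et al. [2] then studied a four-well configuration numerically and through a four-mode truncation. There the quadrupole was stable throughout the computed diagram, and the diagonal dipole became stable after a Hamiltonian–Hopf transition. This agrees with the theory of discrete solitons [3].

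The rigorous results that we know address other regimes or other states. Few-mode reductions for multi-well potentials have been justified at weak nonlinearity [4, 5]. Global continuation results concern positive states [6, 7]. At strong nonlinearity, single peaks are known to be stable at minima of the potential [8, 6], and positive multi-peak states have been constructed [9]. In a purely harmonic trap, monotonicity of the atom number along the whole positive branch was obtained recently [10]. None of these works proves stability of a sign-changing state between the linear limit and collapse.

Our aim is to give such a proof. Two difficulties lie beyond the four-mode picture. The peaks change shape and eventually shrink to points. As they shrink, their translation and dilation modes become slow on the scale of the chemical potential, and these modes must be kept apart from the modes of negative Krein signature. We handle both difficulties with one estimate that is uniform in the amplitude. We also show that stability of the two states needs no calculation of tunnelling integrals at finite amplitude.

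Section 2 presents the model and the theorem. Section 3 treats the non-interacting limit, the nonlinear estimates, existence and stability, in that order. Section 4 discusses the results and their limits.

## 2. The model and the main result

We use the dimensionless model of [1] with attractive interactions. With $z=(x,y)$, it reads

$$i\psi_t=H\psi-|\psi|^2\psi,\qquad H=-\tfrac12\Delta+V,\qquad V(z)=W(x)+W(y),\tag{1}$$

where $W(x)=\frac12\Omega^2x^2+V_0\cos2x$. Real stationary states $\psi=e^{-i\mu t}u$ solve

$$Hu-u^3=\mu u,\qquad N=\int u^2 .\tag{2}$$

For $\psi=e^{-i\mu t}(u+a+ib)$, the linearized equations are

$$a_t=L_-b,\quad b_t=-L_+a,\qquad L_-=H-\mu-u^2,\quad L_+=H-\mu-3u^2 .\tag{3}$$

Let $\Sigma=\{f\in H^1:|z|f\in L^2\}$. We call $u$ **stable** if every solution of (3) in $\Sigma^2$ stays bounded for all time, modulo the phase mode $(0,u)$. No symmetry is imposed on the perturbation. We call $u$ **unstable** if (3) has an eigenvalue with positive real part.

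Let $E_0<E_1<\cdots$ be the eigenvalues of $h=-\frac12\partial_x^2+W$. Let $\phi_n$ be its normalized eigenfunctions, with $\phi_0,\phi_1>0$ for $x>0$. We consider four states.

| State | Symmetry class $X$ | Chamber | Level $E$ | Peaks $\nu$ |
|---|---|---|---|---|
| $\vert0,0\rangle$ | even in $x$ and $y$ | $\mathbb R^2$ | $2E_0$ | 4 |
| $\vert1,0\rangle$ | odd in $x$, even in $y$ | $x>0$ | $E_0+E_1$ | 4 |
| $\vert1,0\rangle+\vert0,1\rangle$ (dipole) | even under $z\mapsto(y,x)$, odd under $z\mapsto(-y,-x)$ | $x+y>0$ | $E_0+E_1$ | 2 |
| $\vert1,1\rangle$ (quadrupole) | odd in $x$ and $y$ | $x,y>0$ | $2E_1$ | 4 |

In each case $E$ is the lowest eigenvalue of $H$ in $X$. It is simple, and its normalized eigenfunction $\Phi$ is positive in the chamber. Define the tunnelling splitting and the nonlinear shift by

$$J=E_1-E_0,\qquad g=E-\mu .$$

The Townes number is $N_c=\int Q^2$, where $Q$ is the unique positive radial decaying solution of $-\frac12\Delta Q+Q=Q^3$ [11].

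**Theorem.** *Fix $\Omega>0$, $V_1>\Omega^2/4$ and $0<\delta<\frac12$. There is $K>V_1$ such that the following statements hold on*

$$\mathcal R=\{(V_0,g):\ V_0\ge V_1,\ g>0,\ \max(V_0,g)\ge K\}.$$

1. *Each row of the table has a family of solutions $u\in X$ of (2), positive in the chamber and real-analytic in $(V_0,g)$. For $V_0\ge K$, this is the branch bifurcating from $\Phi$ at $g=0$. For every $V_0\ge V_1$, we have $\partial N/\partial g>0$, and $N\to\nu N_c$ as $g\to\infty$.*
2. *The quadrupole is stable everywhere in $\mathcal R$.*
3. *The dipole is stable for $g\ge(2+\delta)J$. For $g\le(2-\delta)J$ it is unstable through a complex quartet. As $V_0\to\infty$, the growth rate of this quartet is $(1+o(1))\Gamma$, where*
$$2\Gamma^2=J\sqrt{J^2+2g^2}-J^2-\tfrac12g^2 .$$
4. *The state $|1,0\rangle$ is unstable everywhere in $\mathcal R$, through a real eigenvalue.*
5. *The state $|0,0\rangle$ is stable for $g\le(\frac12-\delta)J$. For $g\ge(\frac12+\delta)J$ it is unstable through a real eigenvalue whose eigenfunction breaks its symmetry.*

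The part of the quadrant $V_0\ge V_1$, $g>0$ outside $\mathcal R$ is bounded. For $V_0\le\Omega^2/4$ the potential is convex and has no off-centre wells.

## 3. Analytical results

We argue along arbitrary sequences of parameters with $V_0\ge V_1$ and $\max(V_0,g)\to\infty$, and we pass to subsequences without comment. If a property eventually holds on a subsequence of every such sequence, then it holds on $\mathcal R$ for large $K$. Positive constants $c,C$ do not depend on the position in the sequence. Norms without a subscript are $L^2$ norms, and operator inequalities refer to quadratic forms.

### 3.1 The non-interacting limit

The function $W$ attains its minimum only at $\pm\xi$, where $\xi\in(0,\pi/2)$ solves $\sin2\xi/(2\xi)=\Omega^2/(4V_0)$. Put

$$\omega^2=W''(\xi)=\Omega^2(1-2\xi\cot2\xi)>0 .$$

As $V_0\to\infty$, we have $\xi\to\pi/2$ and $\omega^2\sim4V_0$. Hence $\omega\ge c$ and $|W'''|\le C\omega^2$ for all $V_0\ge V_1$. Fix $\rho>0$, independent of $V_0$, such that

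$$8\rho\le\xi,\qquad \tfrac12\omega^2\le W''\le2\omega^2\quad\text{for }|x-\xi|\le4\rho .\tag{4}$$

The following is a harmonic approximation of the usual kind [12]. We give the proof because the wells differ in depth by only $O(1)$, which is much less than $\omega$.

**Lemma 1.** *As $V_0\to\infty$, we have $E_0-W(\xi)\sim\omega/2$, $J\to0$ and $\liminf(E_2-E_1)>0$. The functions $f_\pm=(\phi_0\pm\phi_1)/\sqrt2$ satisfy*

$$\omega^{-1/4}f_\pm(\pm\xi+\omega^{-1/2}t)\to\pi^{-1/4}e^{-t^2/2}$$

*in $L^2(\mathbb R)$ and uniformly.*

*Proof.* A Gaussian trial function gives $E_0\le W(\xi)+\omega/2+o(\omega)$. Let $S$ be the set of points at distance at least $\pi/8$ from $\pi/2+\pi\mathbb Z$. On $S$ we have $W-W(\xi)\ge c\omega^2$. For fixed $M$, the ground state of $h-M1_S$ therefore has mass $O(1/\omega)$ in $S$. It follows that

$$h-M1_S\ge E_0-o(1).$$

Take a smooth partition $\sum_j\zeta_j^2=1$ with $\zeta_j=\zeta_0(\cdot-j\pi)$, where $\zeta_0$ is supported in $(-\pi/4,5\pi/4)$ and equals $1$ on $[\pi/4,3\pi/4]$. The IMS localization error $\frac12\sum_j\zeta_j'^2$ is bounded and supported in $S$.

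For $j\ne0,-1$, translate $\zeta_jf$ by a multiple of $\pi$ to the nearer of the cells $j=0,-1$. This preserves the lattice potential and $S$, and it lowers the harmonic potential by at least $\pi^2\Omega^2/4$. Choosing $M$ large, we obtain

$$\langle f,hf\rangle\ge(E_0-o(1))\|f\|^2+\frac{\pi^2\Omega^2}{4}\sum_{j\ne0,-1}\|\zeta_jf\|^2+\int_Sf^2 .$$

Thus a normalized eigenfunction with eigenvalue $E_0+o(1)$ has mass $o(1)$ outside the intervals $|x\mp\pi/2|<\pi/8$. On these intervals $W-W(\xi)\ge c\omega^2(x\mp\xi)^2$. After rescaling about $\xi$, its restriction to $x>0$ is therefore compact in $L^2$. The limit is an eigenfunction of $\frac12(-\partial_t^2+t^2)$ with eigenvalue at most $\frac12$, and by parity its squared norm is $\frac12$. So it is a Gaussian, with eigenvalue $\frac12$.

This applies to $\phi_0$. Let $\eta$ be a fixed smooth odd function equal to $1$ for $x\ge1$. The trial function $\eta\phi_0$ gives

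$$J\le\frac{\int\eta'^2\phi_0^2}{2\int\eta^2\phi_0^2}\to0,$$

so the conclusion also applies to $\phi_1$. It cannot apply to $\phi_2$, which is even and orthogonal to $\phi_0$. Uniform convergence follows from $L^2$ convergence and the rescaled $H^1$ bound. ∎

Write $\Phi_{ij}=\phi_i(x)\phi_j(y)$. Let $P$ be the orthogonal projection onto $\mathcal F=\operatorname{span}\{\Phi_{ij}:i,j\le1\}$. Then $X\cap\mathcal F=\mathbb R\Phi$, and we can fix $\gamma>0$ such that

$$H-E\ge\gamma\quad\text{on }\mathcal F^\perp\quad\text{for large }V_0 .\tag{5}$$

Put $p=(\xi,\xi)$. By Lemma 1 and continuity, $J\le C$ and $0\le E-V(p)\le C\omega$ for all $V_0\ge V_1$.

### 3.2 The approach for the interacting case

The two reflections that define $X$ generate a group of order four. "Invariant" will refer to this group. The orbit of $p$ consists of $\nu$ points $p_j$, which we call the occupied minima. Let $\mathcal D_s$ be the union of the discs of radius $s$ about them. Set

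$$\Lambda=\omega+g,\qquad \epsilon=\Lambda^{-1/2},\qquad m=\max|u| .$$

Along our sequences $\Lambda\to\infty$. Call a solution $u\in X\cap\operatorname{dom}H$ of (2) **admissible** if:

- **(a)** $u>0$ in the chamber.
- **(b)** $L_+\ge0$ on $X\cap u^\perp$.
- **(c)** $|u|=m$ at a point within $\epsilon$ of $p$, and $u^2\le\gamma/4$ outside $\mathcal D_\rho$.

Condition (a) is equivalent to $u$ being the ground state of $L_-$ in $X$, with $u(p)>0$. We will show that (b) and (c) improve to strict inequalities, which permits continuation. We often use the identity

$$\langle fu,L_-fu\rangle=\tfrac12\int|\nabla f|^2u^2\tag{6}$$

for bounded Lipschitz $f$.

#### Localization

**Proposition 2.** *A sequence of admissible solutions has the following properties.*

*(i) $g\le m^2\le Cg$.*

*(ii) $|u|\le Cme^{-c|z-p|/\epsilon}$ for $|z-p|\le3\rho$. The same bound holds for $\epsilon\nabla u$ and $\epsilon^2\nabla^2u$ when $|z-p|\le2\rho$. Outside $\mathcal D_\rho$, the $L^\infty$ and $H^1$ norms of $u/m$ are $O(e^{-c/\epsilon})$.*

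*(iii) The functions $u(p+\epsilon Y)/m$ converge in $C^2_{\rm loc}$ to a positive radial function $U$, with $U(0)=1$ and $U'<0$ for $Y\neq0$. It solves*

$$-\tfrac12\Delta U+\left(\tfrac12\beta^2|Y|^2+1-2\beta\right)U=\alpha U^3,\qquad \beta=\lim\frac\omega\Lambda,\quad\alpha=\lim\frac{m^2}\Lambda .\tag{7}$$

*If $\beta<1$, then $\alpha>0$. If $\beta=1$, then $\alpha=0$, $U=e^{-|Y|^2/2}$ and $g/m^2\to\frac12$.*

We call a term *negligible* if it is $O(e^{-c/\epsilon})$ after $u$ is normalized by $m$. Powers of $\Lambda$ do not affect this property.

*Proof. Step 1: amplitude.* The inequality $g\|u\|^2\le\langle u,(H-\mu)u\rangle=\int u^4$ gives $g\le m^2$.

Suppose that $m^2/\Lambda\to\infty$. On $|z-p|\le2\epsilon$ we have $|V-\mu|\le C\Lambda$. Rescaling by the length $1/m$ about the maximum point in (c) then yields a bounded positive solution of $-\frac12\Delta v=v^3$ on $\mathbb R^2$. This is impossible, since positive superharmonic functions in the plane are constant. Hence $m^2\le C\Lambda$.

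Kato's inequality now gives $-\Delta|u|\le C\Lambda|u|$. The mean-value estimate for subsolutions gives

$$|u(z)|^q\le C\epsilon^{-2}\int_{B(z,\epsilon)}|u|^q,\qquad q=2,4 .\tag{8}$$

*Step 2: one peak per well.* We claim that, for some fixed $R\ge2$,

$$V-\mu-u^2\ge\Lambda/4\qquad\text{for }R\epsilon\le|z-p|\le4\rho .\tag{9}$$

If $\beta>0$, this follows from (4) and Step 1. If $\beta=0$, then $V-\mu\ge3\Lambda/4$, so it suffices to show that $u^2\le\Lambda/2$ on this annulus.

Let $z_0$ be any point with $u(z_0)^2>\Lambda/2$. By (8), $\int_{B(z_0,\epsilon)}u^4\ge c\Lambda$. Choose an invariant Lipschitz cutoff $\zeta$ that equals $1$ on this disc, is supported within $R_0\epsilon$ of the orbit of $z_0$, and satisfies $\int|\nabla\zeta|^4\le C\Lambda/R_0^2$. For a large fixed $R_0$, (6) and the Cauchy–Schwarz inequality give

$$\langle\zeta^2u,L_+\zeta^2u\rangle=2\int\zeta^2|\nabla\zeta|^2u^2-2\int\zeta^4u^4<0 .$$

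The maximum point in (c) is one such $z_0$. A second one in the annulus, with $R=2R_0+2$, would produce two negative directions in $X$ with disjoint supports. Their span meets $u^\perp$, contradicting (b).

*Step 3: decay.* Put $s=|z-p|$. By (9), the maximum principle on the annulus gives

$$u\le m\left(e^{-(s-R\epsilon)/2\epsilon}+e^{-(4\rho-s)/2\epsilon}\right).$$

This proves the first bound in (ii). Interior elliptic estimates give the bounds on the derivatives.

Let $\chi$ be an invariant cutoff that vanishes on $\mathcal D_\rho$ and equals $1$ outside $\mathcal D_{2\rho}$. Then

$$\langle\chi u,(H-\mu)\chi u\rangle\ge\tfrac34\gamma\|\chi u\|^2 .$$

If $g\to\infty$, this holds because $\chi u\in X$. Otherwise $V_0\to\infty$, and it follows from (5), since $\Phi$ has mass $o(1)$ outside $\mathcal D_\rho$. Using (c) and (6), we get

$$\tfrac12\gamma\|\chi u\|^2\le\langle\chi u,L_-\chi u\rangle=\tfrac12\int|\nabla\chi|^2u^2 .$$

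The right side is negligible. Since $V-\mu-u^2\ge-C\Lambda$, the same identity shows that $\nabla(\chi u)$ is negligible. Estimate (8) supplies the $L^\infty$ bound and completes (ii).

*Step 4: the limit.* Elliptic compactness, Lemma 1 and (ii) give a positive, exponentially decaying limit $U$. It solves (7) and has maximum $1$.

If $\beta=0$, then $g\sim\Lambda$, and (i) follows from Step 1. If $\beta>0$, we use the identity $g\langle u,\Phi\rangle=\int u^3\Phi$. By Lemma 1,

$$\frac g{m^2}\to\frac{\int U^3G}{\int UG}>0,\qquad G=e^{-\beta|Y|^2/2}.$$

This proves (i), and it shows that $\alpha=0$ exactly when $\beta=1$. In that case (7) forces $U=G$, and the ratio equals $\frac12$.

For $\alpha>0$ we use the moving-plane theorem [13]: a positive decaying solution of (7) is radial about some point, with negative radial derivative. To locate that point, take a cutoff $\chi_0$ that equals $1$ for $|z-p|\le\rho$ and is supported in $|z-p|\le2\rho$. Multiplying (2) by $\chi_0\nabla u$ shows that $\int\chi_0u^2\nabla V$ is negligible. Dividing by $m^2\omega^2\epsilon^3$ gives $\int YU^2=0$ in the limit. So the centre is the origin. ∎

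In particular, every maximum point of $|u|$ lies within $o(\epsilon)$ of an occupied minimum, and $u\to0$ uniformly outside $\mathcal D_\rho$. Thus (c) holds strictly.

#### The limiting linearization

Define

$$\mathcal L=-\tfrac12\Delta+\tfrac12\beta^2|Y|^2+1-2\beta-3\alpha U^2,\qquad \mathsf DU=U+Y\cdot\nabla U .$$

For $\beta=0$, the next statement is due to Weinstein [14]. For $0<\beta<1$, it is closely related to the mass monotonicity of [10]. We give a short proof that covers all cases.

**Lemma 3.** *The form of $\mathcal L$ is nonnegative on $U^\perp$. Its null space there is trivial if $\beta>0$. If $\beta=0$, the null space is spanned by $\partial_1U$, $\partial_2U$ and $\mathsf DU$.*

*Proof.* The case $\alpha=0$ is the harmonic oscillator, so assume $\alpha>0$. Put $r=|Y|$.

We have $\mathcal L\partial_iU=-\beta^2Y_iU$. In the angular harmonic $\ell\ge1$, write the radial factor as $U'k$. Up to a positive constant, the form becomes

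$$\int_0^\infty\left[\tfrac12k'^2+\left(\frac{\ell^2-1}{2r^2}+\frac{\beta^2rU}{|U'|}\right)k^2\right]U'^2\,r\,dr .$$

This settles the nonradial part.

On radial functions orthogonal to $U$, nonnegativity is inherited from (b). To see this, take a compactly supported radial test function and correct it by $o(1)$ to make it orthogonal to the rescaled $u$. Then place it at each $p_j$ with the sign of $u$, and pass to the limit.

It remains to find the radial null vectors. Let $\sigma$ and $\tau$ be the probability laws of $r$ under the weights $U^2$ and $U^4$. Since $U$ decreases, the increasing map $T$ carrying $\tau$ to $\sigma$ satisfies $T(r)\ge r$. If $f$ is radial and $\int f\,d\sigma=0$, then $\int f^2d\tau$ equals

$$B[f]=\tfrac12\iint(f(r)-f(r'))^2\,d\tau(r)\,d\tau(r')+\left(\int[f(T(r))-f(r)]\,d\tau\right)^2 .$$

The functional $B$ is unchanged when a constant is added to $f$. By the analogue of (6), radial nonnegativity therefore reads

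$$\tfrac12\int U^2|\nabla f|^2\ge2\alpha\,B[f]\int U^4 .\tag{10}$$

Let $w=Uf\ne0$ be a radial null vector. Then $\mathcal Lw$ is a multiple of $U$, so $f$ is smooth, and equality holds in (10). Put $F(r)=\int_0^r|f'|$. Apply (10) to $F(\min(r,n))$ and let $n\to\infty$. Monotone convergence gives $B[F]\le B[f]$.

On the other hand, neither term of $B$ decreases when $f$ is replaced by $F$. The first term increases strictly unless $f$ is monotone. Hence $f$ is monotone. As $f$ is nonconstant with $\sigma$-mean zero,

$$\int r^2Uw=\int r^2U^2f\ne0 .\tag{11}$$

So the radial null space has dimension at most one. Finally, $\mathsf DU\perp U$ and

$$\mathcal L\,\mathsf DU=-2(1-2\beta)U-2\beta^2r^2U .$$

If $\beta>0$, pairing this with $w$ contradicts (11). If $\beta=0$, it shows that $\mathsf DU$ is a null vector. ∎

#### A gap that survives up to collapse

Choose a smooth function $0\le\eta\le1$ with $\eta(t)+\eta(-t)=1$ and $\eta(t)=1$ for $t\ge4\rho$. Split $u=\sum_ju_j$ using the weights $\eta(\pm x)\eta(\pm y)$ when $\nu=4$, and $\eta(\pm(x+y))$ when $\nu=2$. Let $\mathcal Y=\operatorname{span}\{u_j\}$.

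By Proposition 2, $\|u_j\|$ is comparable to $m\epsilon$. The functions $L_-u_j$ and the overlaps of distinct $u_j$ are negligible. Thus every unit vector $q\in\mathcal Y$ satisfies

$$\|L_-q\|\le Ce^{-c/\epsilon},\qquad\|L_+q\|\le C\Lambda,\qquad\int u^2q^2\ge cg .\tag{12}$$

**Proposition 4.** *If $g$ stays bounded away from zero, then $L_-\ge L_+\ge\Lambda^{-2}$ on $\mathcal Y^\perp$. No symmetry is imposed on the test functions.*

*Proof.* Let $\theta$ be the minimum of $\langle w,L_+w\rangle$ over unit vectors $w\perp\mathcal Y$, and suppose that $\theta<\Lambda^{-2}$. We have $\theta\ge-C\Lambda$. By (12), a minimizer satisfies

$$L_+w=\theta w+q,\qquad q\in\mathcal Y,\quad\|q\|\le C\Lambda .\tag{13}$$

Either $J\to0$, or $g\to\infty$ with $J$ bounded. Since $H-\mu\ge g-2J$, it follows that $3\int u^2w^2\ge g/2$. By Proposition 2, a fixed fraction of the mass of $w$ then lies within $C\epsilon$ of an occupied minimum. After a reflection, we may take this minimum to be $p$.

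The functions $\epsilon w(p+\epsilon Y)$ are bounded in $H^1$. They have a nonzero weak limit $\hat w\perp U$, which lies in the form domain of $\mathcal L$ by Fatou's lemma. Equation (13) gives $\mathcal L\hat w=\hat\theta\hat w+\hat cU$ with $\hat\theta\le0$. Lemma 3 now forces $\beta=0$ and

$$\hat w=k\cdot\nabla U+k_0\mathsf DU,\qquad(k,k_0)\ne0 .$$

To exclude this, we test against the translation and dilation generators, as is done for single peaks in [8, 6]. Put $\mathsf Du=u+(z-p)\cdot\nabla u$. Differentiating (2) gives

$$L_+\nabla u=-u\nabla V,\qquad L_+\mathsf Du=-\left[2(V-\mu)+(z-p)\cdot\nabla V\right]u .$$

Pair (13) with $\chi_0(\epsilon k\cdot\nabla u+k_0\mathsf Du)$. Three contributions are negligible:

- The commutator with $\chi_0$, by Proposition 2(ii).
- The term containing $q$, because $u\nabla u$ and $u\,\mathsf Du$ are divergences.
- The term $2(V(p)-\mu)\int\chi_0uw$, because $w\perp\mathcal Y$.

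In the remaining terms, expand $V$ to second order at $p$ and divide by $m\omega^2\epsilon^3$. The bounds (4) and Proposition 2(ii) justify the limit, and we find

$$\begin{aligned}\frac{\theta}{\omega^2\epsilon^2}\left(\|\hat w\|^2+o(1)\right)&=-\int\left(k\cdot Y+2k_0|Y|^2\right)U\hat w+o(1)\\&=\tfrac12|k|^2\int U^2+2k_0^2\int|Y|^2U^2+o(1).\end{aligned}$$

Hence $\theta\ge c\omega^2/\Lambda\ge c'/\Lambda$, a contradiction. ∎

A function in $X\cap u^\perp$ is orthogonal to every $u_j$, by symmetry. So Proposition 4 makes (b) strict when $g$ is bounded away from zero.

#### Weak nonlinearity

Now let $g\to0$, so that $V_0\to\infty$ and $\beta=1$. The products $f_\pm(x)f_\pm(y)$ form an orthonormal basis of $\mathcal F$, with one element in each central well. Let $\Pi$ project onto those in the occupied wells.

Lemma 1 and Proposition 2 give $u/\|u\|\to\Phi$ in $L^2$. They also give $Pu^2P=g\Pi+o(g)$, because $m^2\sim2g$ and $\pi^{-1}\int e^{-2|Y|^2}dY=\frac12$. Therefore

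$$\begin{aligned}PL_-P&=(H-E)P+g(P-\Pi)+o(g),\\PL_+P&=(H-E)P+g(P-3\Pi)+o(g).\end{aligned}\tag{14}$$

The errors are $o(g)$ whatever the ratio $g/J$, since the linear part is exact. From (5) and $u^2\le Cg$, we also have

$$L_\pm\ge PL_\pm P-Cg^2P+\tfrac12\gamma(1-P).\tag{15}$$

Since $u/\|u\|\to\Phi$, this gives $L_+\ge\gamma/3$ on $X\cap u^\perp$. So (b) is strict in this regime too.

### 3.3 Existence

Choose $K$ so large that every admissible solution over $\mathcal R$ satisfies (b) and (c) strictly, together with uniform bounds $g\le m^2\le Cg$ and $\|u\|\le Cm\epsilon$.

We have $\langle u,L_+u\rangle=-2\int u^4<0$, while $L_+>0$ on $X\cap u^\perp$. Hence $L_+$ is invertible in $X$. The analytic implicit function theorem continues each admissible solution uniquely to nearby parameters. The continuation is admissible: (b) and (c) are strict, and (a) persists because the lowest eigenvalue of $L_-$ in $X$ is simple.

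Over a compact subset of $\mathcal R$, the admissible solutions are bounded in $\operatorname{dom}H$. Equation (2) and the compact embedding of $\operatorname{dom}H$ into $L^2\cap L^6$ make them precompact in $\operatorname{dom}H$. Their limits are nonzero, since $m^2\ge g$, and are admissible. The number of admissible solutions is thus finite and locally constant on the connected set $\mathcal R$.

Fix $V_0\ge K$ and let $g\to0$. All admissible solutions tend to zero. Bifurcation from the simple eigenvalue $E$ [15] gives exactly one pair of small nonzero solutions in $X$, of the form $\pm\sqrt g\,(c\Phi+O(g))$. The one with the plus sign satisfies (a) and (b) by perturbation from $H-E$, and it satisfies (c) by Lemma 1. Hence there is exactly one admissible solution at every point of $\mathcal R$.

Next, $L_+\partial_\mu u=u$, so $\partial_\mu u$ is $L_+$-orthogonal to $X\cap u^\perp$, and

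$$\tfrac12\partial_\mu N=\langle\partial_\mu u,L_+\partial_\mu u\rangle .$$

If this quantity were zero, (b) would not be strict. If it were positive, $L_+$ would be positive on all of $X$. Thus $\partial_\mu N<0$.

Finally, let $g\to\infty$ at fixed $V_0$. Then $\beta=0$ and $\sqrt\alpha\,U=Q$, so $N\to\nu\alpha\int U^2=\nu N_c$. This proves part 1 of the theorem.

### 3.4 Stability

The two reflections split $L^2$ into four parity sectors, each invariant under $L_\pm$.

The sector $X$ is always stable. By subtracting a multiple of the solution $(\partial_\mu u,-tu)$ of (3), we may assume $a\perp u$, and this condition is preserved in time. The conserved energy $\langle a,L_+a\rangle+\langle b,L_-b\rangle$ then controls $a$, and it controls $b$ modulo $u$.

For the other sectors, define

$$\mathcal M_s(a,b)=\langle a,L_+a\rangle+\langle b,L_-b\rangle+2s\langle a,b\rangle .$$

Part (ii) below is the Grillakis–Jones criterion [16]. Part (iii) is a definite-pencil version of the Krein signature argument [17].

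**Lemma 5.** *In a fixed sector the following hold.*

*(i) If $L_\pm>0$, the flow (3) is bounded.*

*(ii) If $L_->0$ and $L_+$ has a negative direction, then (3) has a positive eigenvalue.*

*(iii) Suppose that $L_-$ has a negative direction and that, for some $s>0$, the form $\mathcal M_s$ is positive definite on a subspace of codimension one. Then the flow is bounded.*

*Proof.* Part (i) follows from energy conservation.

For (ii), the lowest eigenvalue of $L_++\lambda^2L_-^{-1}$ is negative at $\lambda=0$ and positive for large $\lambda$. At a zero crossing, its eigenfunction $a$ gives the eigenvector $(a,\lambda L_-^{-1}a)$ of (3).

For (iii), each of $L_\pm$ has a negative direction and is positive on a subspace of codimension at most one. So both are invertible. Completing the square gives

$$\mathcal M_s=\langle a,(L_+-s^2L_-^{-1})a\rangle+\langle b',L_-b'\rangle,\qquad b'=b+sL_-^{-1}a .$$

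The second term already has a negative direction, so the first must be positive definite. In the same way, $L_--s^2L_+^{-1}>0$. Both operators have compact resolvent. Hence

$$\langle a,(L_+-s^2L_-^{-1})a\rangle+\langle b,(L_--s^2L_+^{-1})b\rangle$$

is equivalent to the squared $\Sigma^2$ norm. It is conserved by (3), since both the energy and $\langle a,L_-^{-1}a\rangle+\langle b,L_+^{-1}b\rangle$ are conserved. ∎

The signs of $L_-$ that we need follow from the nodal structure of $u$.

- **Quadrupole.** The functions $|u|$, $\operatorname{sgn}(x)|u|$ and $\operatorname{sgn}(y)|u|$ lie in the three other sectors, and the form of $L_-$ vanishes on them. By unique continuation they are not in the kernel. So $L_-$ has a negative direction in each of these sectors.
- **Dipole.** The same argument with $|u|$ gives a negative direction in the even–even sector.
- **State $|0,0\rangle$.** Here $u$ is the simple ground state of $L_-$, so $L_->0$ in all other sectors.
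- **State $|1,0\rangle$.** Here $u$ is the simple Dirichlet ground state on $x>0$, so $L_->0$ in the odd–odd sector.

#### The case $g\ge c>0$

In this case $g/J\to\infty$. For the dipole, the two sectors that are odd under $x\leftrightarrow y$ are orthogonal to $\mathcal Y$. They are stable by Proposition 4. Every other sector, for each of the four states, meets $\mathcal Y$ in one line, spanned by a unit vector $q$.

By (12), $\langle q,L_+q\rangle<0$. Lemma 5(ii), applied in the odd–odd sector, shows that $|0,0\rangle$ and $|1,0\rangle$ are unstable.

For the quadrupole and the dipole, put $\kappa=\Lambda^{-2}$, $s=\kappa/2$ and $M=\Lambda^7$. Consider the codimension-one subspace

$$a=tq+a',\qquad b=Mtq+b',\qquad t\in\mathbb R,\quad a',b'\perp q .$$

Proposition 4, (12) and Young's inequality give

$$\mathcal M_s\ge t^2\left(\kappa M-C\Lambda-\frac{C\Lambda^2}\kappa-\frac{CM^2}\kappa e^{-c/\epsilon}\right)+\frac\kappa4\left(\|a'\|^2+\|b'\|^2\right).$$

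The bracket equals $\Lambda^5-O(\Lambda^4)$, which is positive. Both states are stable by Lemma 5(iii).

#### The case $g\to0$

By (15), a lower bound of order $g$ for a form compressed to $\mathcal F$ gives positivity of the full form. The same holds for $\mathcal M_s$ when $s\to0$.

For the states with $\nu=4$, each sector contains exactly one $\Phi_{ij}\in\mathcal F$. Write $(H-E)\Phi_{ij}=d\,\Phi_{ij}$. By (14), the compressions of $L_-$ and $L_+$ are $d+o(g)$ and $d-2g+o(g)$.

*The quadrupole.* Outside $X$, we have $d=-J$ or $d=-2J$. Take $s=3(g+J)$. Then

$$\mathcal M_s(\Phi_{ij},\Phi_{ij})\ge4g+o(g).$$

So $\mathcal M_s$ is positive on the subspace $\langle a,\Phi_{ij}\rangle=\langle b,\Phi_{ij}\rangle$, and Lemma 5(iii) applies. This completes part 2.

*The state $|0,0\rangle$.* Outside $X$, we have $d=J$ or $d=2J$. If $g\le(\frac12-\delta)J$, then $d-2g\ge4\delta g$, so $L_\pm>0$. If $g\ge(\frac12+\delta)J$, then $L_+$ has a negative direction in the sectors with $d=J$. Lemma 5 completes part 5.

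*The state $|1,0\rangle$.* In the sector of $\Phi_{01}$ we have $d=0$, so $L_+$ has a negative direction. We must show that $L_->0$ there, which (14) does not decide.

The function $\tilde u(x,y)=u(y,x)$ lies in this sector and satisfies $L_-\tilde u=(\tilde u^2-u^2)\tilde u$. Put $I=\int(\tilde u^2-u^2)^2$. Then $I>0$, because $u$ vanishes on $x=0$ and $\tilde u$ does not. Since $\int u^4=\int\tilde u^4$,

$$\langle\tilde u,L_-\tilde u\rangle=I/2,\qquad\|L_-\tilde u\|^2\le m^2I .$$

For $w\perp\tilde u$ in this sector, (15) gives $\langle w,L_-w\rangle\ge\frac\gamma3\|w\|^2$. The form of $L_-$ at $t\tilde u+w$ is therefore at least

$$\tfrac12t^2I-2|t|m\sqrt I\,\|w\|+\tfrac\gamma3\|w\|^2 .$$

This is positive definite because $m\to0$. Lemma 5(ii) completes part 4.

*The dipole.* The odd–odd sector is orthogonal to $\mathcal F$. In the sector of $\Phi_{10}-\Phi_{01}$, both compressions equal $g+o(g)$. These two sectors are stable.

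In the even–even sector, use the basis $(\Phi_{00}\pm\Phi_{11})/\sqrt2$. Its first element lives in the occupied wells and its second in the empty ones. Up to $o(g)$, (14) gives the matrices

$$A_-=\begin{pmatrix}0&-J\\-J&g\end{pmatrix},\qquad A_+=\begin{pmatrix}-2g&-J\\-J&g\end{pmatrix}.$$

The eigenvalues of $A_+A_-$ are

$$-\lambda^2=J^2+\tfrac12g^2\pm\tfrac12g\sqrt{g^2-4J^2}.\tag{16}$$

Suppose first that $g\ge(2+\delta)J$, and choose $s^2=J^2+g^2/2$. The $4\times4$ matrix of the model form $\mathcal M_s$ has determinant

$$\det(A_+A_--s^2)=-\tfrac14g^2(g^2-4J^2)<0 .$$

It is positive on the two empty-well coordinates, since $s<g$. It therefore has exactly three positive eigenvalues. By homogeneity and compactness in $J/g\in[0,1/(2+\delta)]$, these are at least $cg$. Lemma 5(iii) proves stability.

Suppose now that $g\le(2-\delta)J$. The generator $\mathcal A$ of (3) is an $O(g)$ perturbation of a skew-adjoint operator that commutes with $P$. By (5), its Riesz projection for $|\lambda|<\gamma/2$ is $P+O(g)$. Thus $P$ conjugates the restriction of $\mathcal A$ to that spectral subspace into $P\mathcal AP+O(g^2)$. In the present sector this matrix is

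$$\begin{pmatrix}0&A_-\\-A_+&0\end{pmatrix}+o(g).$$

If $g/J$ has a positive limit, (16) gives a simple complex quartet with real parts $\pm\Gamma$. It persists with relative error $o(1)$.

If $g/J\to0$, apply first-order perturbation theory to the semisimple double eigenvalues $\pm iJ$. The $o(g)$ remainder does not change the first-order coefficients, so these can be read from (16). The four eigenvalues are $\pm iJ\pm g/2+o(g)$, and $\Gamma\sim g/2$. This completes part 3 and the proof of the theorem. ∎

## 4. Conclusions and discussion

We have shown that the stabilization observed in [1, 2] extends over unbounded regions of the parameter plane. In a deep lattice, the quadrupole is linearly stable for every $0<N<4N_c$. The diagonal dipole is stable from a small threshold up to $2N_c$. Proposition 2 gives $N\sim2\pi\nu g/\omega$ at weak nonlinearity, so this threshold is $N\sim8\pi J/\omega$.

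For any $V_0>\Omega^2/4$, including the shallow lattices considered in [1], both states are stable when $N$ is close enough to $\nu N_c$. An attractive condensate can therefore be linearly stable with almost four times the single-peak collapse number.

The theorem also identifies the instability of $|0,0\rangle$, which [1] associated with collapse. In a deep lattice it sets in at $N\sim4\pi J/\omega$, far below $N_c$, through a symmetry-breaking mode. The atom number is monotone along the whole branch. This agrees with the bifurcations computed in [2].

The results have limits. The constant $K$ comes from a compactness argument and is not explicit, so the theorem does not certify particular numerical values from [1]. It locates the two thresholds to relative accuracy $\delta$, but does not prove that each transition occurs at a single point. The stability obtained is linear. Repulsive interactions and the state $|2,0\rangle$ are not treated, because they involve the outer wells, which our localization estimate excludes. Those cases, and the nonlinear lifetime of the stable states, are natural next problems.
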